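\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\def \ZZ{\mathbb Z}
\def \RR{\mathbb R}
\def \EE{\mathbb E}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Perfect filtering by orthogonality]{A note on perfect filtering by orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short direct proof of the Furstenberg--Garbit theorem: two disjoint stationary real processes, integrable or not, are determined by their sum. We write down an estimate of the signal and show by orthogonality that its error is zero.
\end{abstract}

\maketitle

\section{Disjoint Processes and Perfect Filters}

One of the first uses of disjointness, in H.~Furstenberg's article~\cite{Fur67}, was to separate a signal from a noise. Let $X=\{X_n\}$ and $Y=\{Y_n\}$ be stationary real processes indexed by $\ZZ$. A stationary sequence of pairs $\{(X'_n,Y'_n)\}$ is a {\em joining} of $X$ and $Y$ if $X'$ has the law of $X$ and $Y'$ has the law of $Y$. One calls $X$ and $Y$ {\em disjoint} when the only possible law for a joining is the product law. Suppose that the signal $X$ and the noise $Y$ are jointly stationary, as they are when they are independent, and that we observe only $Z=\{X_n+Y_n\}$. The pair $(X,Y)$ has a {\em perfect filter} if $X$ is almost surely equal to a measurable function of $Z$.

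\begin{theorem}[\cite{Fur67}, Theorem I.5]
If $X$ and $Y$ are disjoint and the variables $X_n$, $Y_n$ are integrable, then $(X,Y)$ has a perfect filter.
\end{theorem}

Furstenberg asked whether integrability could be dropped. He could do without it under the stronger hypothesis of double disjointness, which was studied further in~\cite{Fur95}. An approach that he suggested for the general case was ruled out by B.~Weiss~\cite{Weiss05}, and the question was finally answered in the affirmative by R.~Garbit~\cite{Gar11}. We know of no other proof of Garbit's result. The one given here starts from the definitions, and the only tool it uses beyond conditional expectation is the existence of regular conditional distributions on $\RR^{\ZZ}$.

\section{An Orthogonality Argument}

The earlier proof rests on the following extension of \cite[Lemma I.3]{Fur67}. We recall it for comparison and do not use it.

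\begin{lemma}[\cite{Gar11}]\label{old}
Suppose that real random variables satisfy $U_1+V_1=U_2+V_2$. If $U_1$ and $U_2$ are equal in law and each of the four pairs $(U_i,V_j)$ has independent components, then $U_1=U_2$ a.s.
\end{lemma}

Garbit proves this by truncating the four variables, treating each truncation level, and passing to the limit. To obtain a filter from it, one builds a second pair $(X',Y')$, a conditionally independent copy of $(X,Y)$ given $Z$, and checks that the quadruple is stationary. Disjointness and the lemma then give $X=X'$. Lastly one argues that the conditional law of $X$ given $Z$ must be a point mass, so that $X$ is a function of $Z$.

We compare the signal instead with an estimate that is a function of $Z$ from the outset. This removes the second pair and the final measurability argument, and there is no truncation or limit. Nothing is known in advance about the law of the estimate, so we need a lemma that assumes neither independence nor equality of laws. Throughout, $\phi=\arctan$, and two bounded random variables are {\em orthogonal} if their product has mean zero.

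\begin{lemma}\label{new}
Suppose that real random variables satisfy $U_1+V_1=U_2+V_2$. If $\phi(U_1)-\phi(U_2)$ is orthogonal to $\phi(V_1)$ and to $\phi(V_2)$, then $U_1=U_2$ a.s.
\end{lemma}

\begin{proof}
Since $U_1-U_2=V_2-V_1$ and $\phi$ is strictly increasing, the bounded variable
$$\bigl(\phi(U_1)-\phi(U_2)\bigr)\bigl(\phi(V_2)-\phi(V_1)\bigr)$$
is zero where $U_1=U_2$ and strictly positive elsewhere. By hypothesis its mean is zero.
\end{proof}

Lemma~\ref{old} is a special case, because under its hypotheses $\EE[\phi(U_i)\phi(V_j)]=\EE[\phi(U_i)]\,\EE[\phi(V_j)]$ does not depend on $i$.

The product of differences in this proof is Furstenberg's device, and the observation that a bounded monotone function preserves its sign is Garbit's. Two classical ideas also enter below. The measure $\lambda$ is a marginal of the relatively independent joining over $Z$ (see \cite[Section 3.1]{Rue06}). Comparing a variable with the point where a monotone function of it attains its mean, rather than with an independent copy, is a familiar way to prove Chebyshev's covariance inequality. Our contribution is to combine these into the following direct proof.

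\begin{theorem}[Furstenberg, Garbit]
If the stationary real processes $X$ and $Y$ are disjoint, then $(X,Y)$ has a perfect filter.
\end{theorem}

\begin{proof}
Fix $n$ and define a measurable function of $Z$ by
$$\widehat X_n=\tan \EE[\phi(X_n)\mid Z].$$
This makes sense because $|\phi|<\pi/2$, so that the conditional expectation lies a.s.\ in $(-\pi/2,\pi/2)$. We show that $X_n=\widehat X_n$ a.s.\ by applying Lemma~\ref{new} to
$$X_n+Y_n=\widehat X_n+(Z_n-\widehat X_n).$$
The error
$$\phi(X_n)-\phi(\widehat X_n)=\phi(X_n)-\EE[\phi(X_n)\mid Z]$$
is orthogonal to every bounded function of $Z$, and in particular to $\phi(Z_n-\widehat X_n)$. It remains to see that it is orthogonal to $\phi(Y_n)$.

Let $\mu_Z$ be the conditional law of $X$ given $Z$, and let $\lambda=\EE[\mu_Z\otimes\delta_Y]$. This is the probability measure on $\RR^{\ZZ}\times\RR^{\ZZ}$ such that, for bounded Borel $f$ and $g$,
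\begin{equation}\label{joining}
\int f(x)g(y)\,d\lambda(x,y)=\EE\bigl[\,\EE[f(X)\mid Z]\;g(Y)\bigr].
\end{equation}
Taking $g=1$ or $f=1$ shows that its marginals are the laws of $X$ and $Y$. It is also invariant under $S\times S$, where $S$ is the shift. Indeed, $SZ$ and $Z$ generate the same $\sigma$-algebra, so
$$\int f(Sx)g(Sy)\,d\lambda(x,y)=\EE\bigl[\,\EE[f(SX)\mid SZ]\;g(SY)\bigr],$$
and this equals~\eqref{joining} because $(SX,SY,SZ)$ has the law of $(X,Y,Z)$. Thus $\lambda$ is the law of a joining. By disjointness there is only one such law, so $\lambda$ is the law of $(X,Y)$. For $f(x)=\phi(x_n)$ and $g(y)=\phi(y_n)$, equation~\eqref{joining} now reads
$$\EE[\phi(X_n)\,\phi(Y_n)]=\EE\bigl[\,\EE[\phi(X_n)\mid Z]\;\phi(Y_n)\bigr],$$
which is the required orthogonality.
\end{proof}

\end{document}
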